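\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{property}{Property}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fs}{F_{\mathsf{s}}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\tM}{\widetilde{\mathbf{M}}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tr}{\tilde{r}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}[2]{R_{#1\rightarrow #2}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Security of Determinant Codes\\ by a Triangular Change of Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elmahdy, Kleckler, and Mohajer showed that determinant codes for $(n,k=d,d)$ distributed storage systems can be protected, over any field with more than $n$ elements, from an eavesdropper who reads the contents of $\ell$ nodes (Type-I) or all repair data sent to $\ell$ nodes (Type-II). We give one short, self-contained proof of both theorems. In a basis adapted to the compromised nodes, the observation depends only on the symbols in the key positions. The change of basis is triangular, so these symbols are uniform whatever the message is. The same argument covers mixtures of the two eavesdroppers, and shows that no determinant code can store a larger secure message.
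\end{abstract}

\begin{IEEEkeywords}
Determinant codes, exact repair, multilinear forms, perfect secrecy.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{A}{distributed} storage system (DSS) spreads a file over $n$ nodes that may fail. With an exact-repair regenerating code, each node holds $\alpha$ symbols, any $k$ nodes determine the file, and a lost node is rebuilt from $\beta$ symbols sent by each of any $d$ others. The study of the trade-off between $\alpha$ and $\beta$ began with Dimakis et al.~\cite{dimakis}. For $k=d$, Elyasi and Mohajer~\cite{det16,det19} constructed \emph{determinant codes}, one for each \emph{mode} $m=1,\dots,d$.

If some nodes are exposed to an eavesdropper, part of the file must be given up for random keys. Elmahdy, Kleckler, and Mohajer~\cite{ekm} found how many keys a determinant code needs and where to put them, both when stored data are observed (Type-I) and when repair data are observed (Type-II). The difficulty is that one placement must work for every set of compromised nodes, over a small field. This paper gives a simpler proof that their placements do.

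\subsection{Related Works}
Secrecy under repair was formulated by Pawar et al.~\cite{pawar}. Shah, Rashmi, and Kumar~\cite{shah} secured product-matrix codes by substituting keys for chosen file symbols, in the spirit of Shamir's scheme~\cite{shamir}. We use their two-parameter eavesdropper model. Their method of proof is to bound the entropy of the observation, and then to decode the keys from the observation and the message. The proofs in~\cite{ekm}, which are the only earlier ones we know for the theorems below, carry out these steps separately for each type.

Shao et al.~\cite{shao} had obtained the Type-II parameters for $n=d+1$. Precoding with rank-metric codes~\cite{silva,rawat} is a general route to secrecy, but it requires a large extension field. In the absence of secrecy constraints, Tian~\cite{tian} recently proved that determinant codes are optimal among all exact-repair codes with $k=d$.

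The description of determinant codes by multilinear algebra is due to Duursma, Li, and Wang; see~\cite{moulin} and the earlier work of Li and Duursma cited there. We use an elementary version of it. Our proof also uses two facts familiar from the theory of Schur modules~\cite[Ch.~8]{fulton}: the defining relations hold in every basis, and triangular matrices act triangularly on a basis of weight vectors. For $m=1$, the first says that $\mathbf{B}\bM\mathbf{B}^{\mathsf T}$ is symmetric when $\bM$ is, which is already used in~\cite{shah}. We prove everything we need directly.

\subsection{Main Contributions}
The Type-I and Type-II codes and their parameters are those of~\cite{ekm}. Our contribution is their analysis.
\begin{itemize}
\item We prove both achievability theorems~\cite[Theorems~1 and~2]{ekm}, for all parameters and all field sizes allowed there, by one change of basis. No earlier result on regenerating codes is assumed.
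\item The proof applies unchanged when repair data are observed at only some of the compromised nodes.
\item The matching bounds within the class of determinant codes~\cite[Properties~1 and~2]{ekm} follow in one paragraph.
\end{itemize}

\subsection{Notation}
We write $[a:b]=\{a,\dots,b\}$ and $[b]=[1:b]$, and set $\binom{b}{a}=0$ for $a>b$. Entropies are in base $q$. The standard basis of $\Fq^d$ is $e_1,\dots,e_d$, and $v(x)$ is the $x$th coordinate of $v$. Given vectors $b_1,\dots,b_d$ and $\cI\subseteq[d]$, we write $b_\cI$ for the list $(b_i)_{i\in\cI}$ in increasing order of $i$. A hat marks an omitted argument, and a dot stands for all remaining arguments of a function.

\subsection{Paper Outline}
Section~\ref{sec:main} states the model and the results. Section~\ref{sec:det} describes determinant codes and verifies recovery and repair. Section~\ref{sec:secure} places the keys, gives an example, and proves the results. Section~\ref{sec:conc} concludes, and the appendices prove the two lemmas.

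\section{Problem Formulation and Main Results}
\label{sec:main}
\subsection{Problem Formulation}
Fix $n>d=k\geq1$ and $0\leq\ell'\leq\ell\leq d$. A message $S\in\Fq^{\Fs}$ is encoded, together with independent random keys, into node contents $N_1,\dots,N_n\in\Fq^{\alpha}$. For $h\neq f$, the repair data $\R{h}{f}\in\Fq^\beta$ are a function of $N_h$. We require the following.
\begin{enumerate}
\item \textbf{Data Recovery}: Any $d$ node contents determine $S$.
\item \textbf{Exact Node Repair}: For each $f$, the data $\R{h}{f}$ from any $d$ helpers $h\neq f$ determine $N_f$.
\item \textbf{$(\ell,\ell')$-Security}: Whenever $\cL'\subseteq\cL\subseteq[n]$ with $|\cL|\leq\ell$ and $|\cL'|\leq\ell'$, the observation
\[
\cE=\big((N_i)_{i\in\cL},\ (\R{h}{f})_{f\in\cL',\,h\in[n]\setminus\{f\}}\big)
\]
satisfies $I(S;\cE)=0$.
\end{enumerate}
\emph{Type-I security} is the case $\ell'=0$. \emph{Type-II security} is the case $\ell'=\ell$, since the data sent to a node determine its content. As usual, a tuple $(\alpha,\beta,\Fs)$ is achievable if some code realizes it up to scaling, or if it is a limit of such tuples.

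\subsection{Main Results}
\begin{thm}\label{thm:main}
For every prime power $q\geq n$ and every $m\in[d]$, there is an explicit linear $(\ell,\ell')$-secure code over $\Fq$ for the $(n,k=d,d)$-DSS with $\alpha=\binom{d}{m}$, $\beta=\binom{d-1}{m-1}$, and message size
\begin{equation}\label{eq:Fs}
\Fs^{(m)}=(d-\ell)\binom{d-\ell'}{m}-\binom{d-\ell'}{m+1}+\binom{\ell-\ell'}{m+1}.
\end{equation}
Encoding, recovery, and repair take a number of field operations polynomial in $n$ and $\alpha$. Every tuple in the convex hull of these $d$ tuples is achievable.
\end{thm}

\subsubsection*{\textbf{Type-I Security}}
Setting $\ell'=0$ gives~\cite[Theorem~1]{ekm}, with
\[
F_{\mathsf{s,I}}^{(m)}=(d-\ell)\binom{d}{m}-\binom{d}{m+1}+\binom{\ell}{m+1}.
\]

\subsubsection*{\textbf{Type-II Security}}
Setting $\ell'=\ell$ and using the identity $t\binom{t}{m}=m\binom{t}{m}+(m+1)\binom{t}{m+1}$ for $t=d-\ell$ gives~\cite[Theorem~2]{ekm}, with
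\[
F_{\mathsf{s,II}}^{(m)}=m\binom{d-\ell+1}{m+1}.
\]

The code is defined in Section~\ref{sec:construct}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\subsection{A Property of Secure Determinant Codes}
No other way of loading a determinant code does better.
\begin{property}\label{prop:converse}
Suppose that $S$ is mapped, by any randomized rule, to a message matrix of the mode-$m$ code of Section~\ref{sec:det}. If data recovery and $(\ell,\ell')$-security hold, then $H(S)\leq\Fs^{(m)}$.
\end{property}
The proof is in Section~\ref{sec:converse}.

\subsection{Comparison Against the Earlier Proof}
The security proofs in~\cite{ekm} rest on five lemmas and a proposition, proved in its Appendices B--F.
\begin{itemize}
\item To bound the entropy of the observation, they use the helper-dependent repair formula of~\cite{det16} for Type-I, and the multiple-failure theorem~\cite[Theorem~3]{det19} for Type-II. Here Lemma~\ref{lm:view} replaces both, by expanding vectors in a basis.
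\item To recover the keys, they use a column-by-column recursion for Type-I. For Type-II, they prove that a block of concatenated repair matrices has full rank, by selecting a square submatrix and reordering it into block-triangular form. Here Lemma~\ref{lm:pad} replaces both, by comparing sums of indices.
\end{itemize}

\section{A Brief Review of Determinant Codes}
\label{sec:det}
This section presents the code of~\cite{det16,det19} from the viewpoint of~\cite{moulin}. Fix $m\in[d]$. We consider matrices $\bM$ over $\Fq$ with rows indexed by $x\in[d]$ and columns by the $m$-subsets $\cI\subseteq[d]$. Such a matrix is a \emph{message matrix} if, for every $\cJ=\{y_0<\dots<y_m\}\subseteq[d]$,
\begin{equation}\label{eq:parity}
\sum_{j=0}^m(-1)^j\,\bM(y_j,\cJ\setminus\{y_j\})=0.
\end{equation}
Call $(x,\cI)$ a \emph{parity} position if $x>\max\cI$, and a \emph{free} position otherwise. Each equation contains exactly one parity position, at $j=m$. Each parity position occurs in exactly one equation, that of $\cJ=\cI\cup\{x\}$. So the free entries may be chosen arbitrarily, and they determine $\bM$.

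Associate with a message matrix the multilinear form
\[
\bM[v_0;v_1,\dots,v_m]=\sum_{x,\cI}\bM(x,\cI)\,v_0(x)\,{\det}_{\cI}(v_1,\dots,v_m)
\]
on $\Fq^d$, where $\det_\cI$ is the $m\times m$ minor on the coordinates $\cI$. It is alternating in $v_1,\dots,v_m$, and $\bM[e_x;e_\cI]=\bM(x,\cI)$. The parity equations extend to arbitrary vectors:
\begin{equation}\label{eq:identity}
\sum_{j=0}^m(-1)^j\,\bM[v_j;v_0,\dots,\widehat{v_j},\dots,v_m]=0.
\end{equation}
Indeed, if $v_j=v_{j+1}$, then terms $j$ and $j+1$ cancel and the others vanish. The left side is therefore an alternating multilinear form in $v_0,\dots,v_m$. It vanishes on every $e_\cJ$ by~\eqref{eq:parity}, so it is zero.

\emph{Storage and recovery.} Choose distinct $a_1,\dots,a_n\in\Fq$ and let $\psi_i=(1,a_i,\dots,a_i^{d-1})$. Node $i$ stores the $\binom{d}{m}$ symbols
\begin{equation}\label{eq:node}
N_i=\psi_i\bM=\big(\bM[\psi_i;e_\cI]\big)_{\cI},
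\end{equation}
which amounts to knowing $\bM[\psi_i;\cdot\,]$. Any $d$ of the Vandermonde vectors $\psi_i$ form a basis, so any $d$ nodes determine $\bM$.

\emph{Repair.} Helper $h$ sends the $\binom{d-1}{m-1}$ symbols
\begin{equation}\label{eq:repair}
\R{h}{f}=\big(\bM[\psi_h;\psi_f,e_\cJ]\big)_{\cJ\subseteq[2:d],\ |\cJ|=m-1}.
\end{equation}
They determine $\bM[\psi_h;\psi_f,\cdot\,]$, because $\psi_f,e_2,\dots,e_d$ is a basis and a second $\psi_f$ among the alternating arguments gives zero.\footnote{Up to sign, the repair vector in~\cite{det19,ekm} lists $\bM[\psi_h;\psi_f,e_\cJ]$ for all $(m-1)$-subsets $\cJ\subseteq[d]$. It thus carries the same information as~\eqref{eq:repair}.} By linearity in the first argument, any $d$ helpers determine $\bM[v;\psi_f,\cdot\,]$ for every $v$. Now put $v_0=\psi_f$ in~\eqref{eq:identity}. All terms with $j\geq1$ are known, and the remaining term is $\bM[\psi_f;v_1,\dots,v_m]$. This recovers $N_f$.

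\section{Type-I and Type-II Secure Determinant Codes}
\label{sec:secure}
\subsection{Code Construction}
\label{sec:construct}
Call a position $(x,\cI)$ \emph{exposed} if
\[
x\leq\ell\quad\text{or}\quad\min\cI\leq\ell'.
\]
The exposed free positions are the \emph{key positions}. Fill them with a uniformly random vector $Q$ independent of $S$. Put $S$ in the other free positions, complete $\bM$ by~\eqref{eq:parity}, and store it by~\eqref{eq:node}. For $\ell'=0$ and $\ell'=\ell$, these are the two placements of~\cite{ekm}.

There are $(d-\ell)\binom{d-\ell'}{m}$ unexposed positions. The parity positions among them correspond to the $(m+1)$-subsets of $[\ell'+1:d]$ whose maximum exceeds $\ell$, and there are $\binom{d-\ell'}{m+1}-\binom{\ell-\ell'}{m+1}$ of these. Subtracting gives the message size~\eqref{eq:Fs}.

\subsection{An Illustrative Example}
Take $d=3$, $m=2$, and $\ell=\ell'=1$. With columns $\{1,2\},\{1,3\},\{2,3\}$, message $(u_1,u_2)$, and keys $r_1,\dots,r_6$,
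\[
\bM=\begin{bmatrix} r_6&r_5&r_3\\ r_4&r_2&u_1\\ r_2-r_3&r_1&u_2\end{bmatrix}.
\]
Let the compromised node have $\psi_f=(1,a,a^2)$. In the basis $\psi_f,e_2,e_3$, the form has a matrix of the same shape, with each $r_t$ replaced by $\tr_t$, where
\begin{align*}
\tr_1&=r_1+au_2,\\
\tr_2&=r_2+au_1,\\
\tr_3&=r_3+au_1+a^2u_2,\\
\tr_4&=r_4-a^2u_1,\\
\tr_5&=r_5+ar_2+a^2r_1+a\tr_3,\\
\tr_6&=r_6+ar_4+a^2(r_2-r_3)-a^2\tr_3.
\end{align*}
Each line brings in a fresh key, so $(\tr_1,\dots,\tr_6)$ is uniform for every message. A helper with $\psi_h=(1,c,c^2)$ sends
\begin{gather*}
\tr_6+(c-a)\tr_4+(c^2-a^2)(\tr_2-\tr_3),\\
\tr_5+(c-a)\tr_2+(c^2-a^2)\tr_1.
\end{gather*}
These symbols involve only the $\tr_t$, so all the helpers together reveal nothing about $(u_1,u_2)$.

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
Recovery, repair, and the code parameters were established above. Each procedure is linear algebra on explicit matrices of size polynomial in $n$ and $\alpha$. We turn to security.

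Enlarging $\cL$, and then $\cL'$ inside it, only helps the eavesdropper. After renumbering the nodes, we may thus assume that $\cL=[\ell]$ and $\cL'=[\ell']$. For $j\leq\ell$, the first $j$ coordinates of $\psi_1,\dots,\psi_j$ form an invertible Vandermonde matrix. Hence some combination $b_j$ of these vectors has $(0,\dots,0,1)$ as its first $j$ coordinates. For $j>\ell$, put $b_j=e_j$. Then
\begin{equation}\label{eq:tri}
b_j\in e_j+\spn(e_{j+1},\dots,e_d),\qquad j\in[d].
\end{equation}
In particular, $b_1,\dots,b_d$ is a basis, and by comparing dimensions,
\begin{equation}\label{eq:flag}
\spn(b_1,\dots,b_j)=\spn(\psi_1,\dots,\psi_j),\qquad j\leq\ell.
\end{equation}
Let $\tM$ be the matrix of the form in this basis:
\[
\tM(x,\cI)=\bM[b_x;b_\cI].
\]
Evaluating~\eqref{eq:identity} at the lists $b_\cJ$ shows that $\tM$ is again a message matrix. Let $\tQ$ be the vector of its entries in the key positions. The following lemmas are proved in Appendices~\ref{app:view} and~\ref{app:pad}.

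\begin{lm}\label{lm:view}
The observation $\cE$ is a function of $\tQ$.
\end{lm}

\begin{lm}\label{lm:pad}
For each fixed value of $S$, the map $Q\mapsto\tQ$ is a bijection.
\end{lm}

By Lemma~\ref{lm:pad}, $\tQ$ is uniform given any value of $S$, so it is independent of $S$. By Lemma~\ref{lm:view},
\[
I(S;\cE)\leq I(S;\tQ)=0.
\]

For the convex hull, store separate parts of a message in several of these codes, with independent keys. Given the whole message, their vectors $\tQ$ are jointly uniform, so the combined code is secure. Its parameters are the sums of those of its parts. This realizes every rational convex combination up to scaling, and the others are limits of these. \hfill$\square$

\subsection{The Secrecy Capacity of Secure Determinant Codes}
\label{sec:converse}
To prove Property~\ref{prop:converse}, take $\cL=[\ell]$, $\cL'=[\ell']$, and $\tM$ as above. By Section~\ref{sec:det}, $\cE$ determines $\bM[\psi_i;\cdot\,]$ for $i\leq\ell$, and $\bM[v;\psi_f,\cdot\,]$ for $f\leq\ell'$ and all $v$. By~\eqref{eq:flag}, it therefore determines every exposed entry of $\tM$. Only $\Fs^{(m)}$ free entries of $\tM$ remain. Moreover, $\tM$ determines $\bM$, and hence $S$. Thus
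\[
H(S)=H(S\mid\cE)\leq H(\tM\mid\cE)\leq\Fs^{(m)},
\]
as claimed. \hfill$\square$

\section{Conclusion}
\label{sec:conc}
The parity equations of a determinant code hold in every basis. Any set of compromised nodes can therefore be moved onto the first coordinates, where the keys lie. For a Vandermonde encoder this move is triangular, and so it keeps the keys uniform. This accounts for both Type-I and Type-II security. Two questions raised in~\cite{ekm} are not addressed here: optimality among all secure codes, and the extension to $k<d$.

\appendices
\section{Proof of Lemma~\ref{lm:view}}
\label{app:view}
By~\eqref{eq:node} and~\eqref{eq:repair}, each observed symbol is a value $\bM[v_0;v_1,\dots,v_m]$ at fixed vectors, with $v_0\in\{\psi_1,\dots,\psi_\ell\}$ or $v_1\in\{\psi_1,\dots,\psi_{\ell'}\}$. Expanding all arguments in the basis $b_1,\dots,b_d$ writes it as a fixed linear combination of entries $\tM(x,\cI)$. By~\eqref{eq:flag}, only entries with $x\leq\ell$ occur in the first case, and only entries with $\min\cI\leq\ell'$ in the second. So $\cE$ is a function of the exposed entries of $\tM$.

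The free ones among these form $\tQ$. Now let $(x,\cI)$ be an exposed parity position. By~\eqref{eq:parity}, $\tM(x,\cI)$ is a signed sum of the entries of $\tM$ at the free positions $(y,(\cI\cup\{x\})\setminus\{y\})$, $y\in\cI$. These positions are exposed too. Indeed, if $x\leq\ell$, then $y<x\leq\ell$. Otherwise $z=\min\cI\leq\ell'$, and either $y=z\leq\ell$ or $z$ remains in the column label. Hence $\tQ$ determines every exposed entry. \hfill$\square$

\section{Proof of Lemma~\ref{lm:pad}}
\label{app:pad}
Give the position $(x,\cI)$ the \emph{weight} $x+\sum_{i\in\cI}i$, and expand $\bM[b_x;b_\cI]$ using~\eqref{eq:tri}. Taking $e_j$ from every $b_j$ gives $\bM(x,\cI)$. Any other choice raises some index and lowers none, so it gives zero or a multiple of an entry of $\bM$ of larger weight. All positions in an equation~\eqref{eq:parity} have the same weight $y_0+\dots+y_m$, so each parity entry is a combination of free entries of its own weight. Therefore $\tM(x,\cI)-\bM(x,\cI)$ is a fixed linear combination of free entries of $\bM$ of larger weight than $(x,\cI)$.

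Number the key positions in order of nonincreasing weight. Then, for every $t$,
\[
\tQ_t=Q_t+\lambda_t(S,Q_1,\dots,Q_{t-1})
\]
for some linear function $\lambda_t$. For any values of $S$ and $\tQ$, these equations have exactly one solution $Q$, found by solving for $Q_1,Q_2,\dots$ in turn. \hfill$\square$

\end{document}
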